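\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ec}{\mathbb{E}}
\newcommand{\pc}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

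\title{Sharp conditions for localization in one-dimensional Anderson--Dirac models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirac operator on the line with a periodic background and an Anderson potential. The elementary potential is any integrable Hermitian matrix function with compact support, and its translates may overlap. When the coupling constants have a logarithmic moment, we prove that either an explicit gauge transformation removes the disorder, or the operator is spectrally localized, and dynamically localized away from a discrete set. No weaker moment is sufficient. For bounded couplings, exponential dynamical localization in expectation holds near an energy exactly when the Lyapunov exponent is positive at that energy. The proof uses neither a Wegner estimate nor multiscale analysis.
\end{abstract}
\maketitle

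\section{Introduction}

This paper determines when localization holds for the random Dirac operator
\[
H_\omega=D_0+V_{per}+V_\omega\quad\text{on }L^2(\R,\C^2),\qquad
V_\omega(x)=\sum_{n\in\Z}\lambda_n(\omega)u(x-n).
\]
Here $D_0=J\frac{\dd}{\dd x}$ with $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the background $V_{per}$ has period $1$, and the couplings $\lambda_n$ are independent and identically distributed. Their law may be singular, for instance Bernoulli.

For one-dimensional Schr\"odinger operators, localization with singular laws goes back to Carmona, Klein and Martinelli~\cite{CKM} on the lattice, and to Damanik, Sims and Stolz~\cite{DSS} in the continuum. The lattice theory has since been refined in several directions. Proofs without multiscale analysis were given in~\cite{B1,GK,JZ}. Exponential decay in expectation was proved by Ge and Zhao~\cite{GZ}, then for random word models, away from finitely many energies, by Rangamani~\cite{Ran}, and for Markov and unbounded potentials by Pastur and Shamis~\cite{PS}. Damanik, Gorodetski and Kleptsyn~\cite{DGK} treated bounded block factors of independent variables. Concerning the tails of the law, \cite{CKM} and~\cite{PS} need a moment of some positive power of the norm of the transfer matrices, and Hurtado~\cite{Hur} needs a high enough moment of its logarithm.

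For Dirac operators, a discrete Bernoulli model is studied in~\cite{dOP}, band edges in~\cite{BCZ}, and white noise potentials in~\cite{DL}. The closest earlier work is that of Zalczer~\cite{Z}. He proves that $H_\omega$ has pure point spectrum, and that the moments of the position operator are bounded in expectation away from a discrete set of energies. He assumes that the potentials and the couplings are bounded and that the translates of $u$ do not overlap. He also assumes that $u$ is either traceless, or a multiple of the identity which overlaps the traceless part of $V_{per}$. Boumaza and Zalczer~\cite{BZ} extended the method to quasi-one-dimensional operators with bounded independent cells, under irreducibility hypotheses on the Furstenberg group.

We improve the theorems of~\cite{Z} in three respects, each time up to a sharp statement.
\begin{enumerate}
\item Every integrable $u$ with compact support is allowed, and we give an explicit necessary and sufficient condition for localization.
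\item The couplings only need to satisfy $\ec\log(1+|\lambda_0|)<\infty$, and no weaker moment suffices. Since transfer matrices can have size $\e^{c|\lambda_0|}$, this is a moment of the \emph{iterated} logarithm of their norm, which does not even ensure that the Lyapunov exponent is finite.
\item The dynamical bounds are exponential. For bounded couplings, we identify exactly the energies near which they hold in expectation. These include energies at which Furstenberg's theorem does not apply.
\end{enumerate}

Section~\ref{sec:2} contains the model and the statements. In Section~\ref{sec:3}, we define a discrete critical set and show that transfer matrices grow outside it. Section~\ref{sec:4} extends this estimate, for bounded couplings, to the critical energies where the Lyapunov exponent is positive. Section~\ref{sec:5} shows that an eigenfunction cannot be large at two distant places, and Section~\ref{sec:6} deduces localization. The counterexample for heavier tails is built in Section~\ref{sec:7}. Appendix~\ref{app:A} deals with generalized eigenfunctions.

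\section{Model and results}\label{sec:2}

We assume that $V_{per}\in L^1_{loc}$ is $1$-periodic and that $u\in L^1$ has compact support, both with values in the Hermitian $2\times2$ matrices. After relabelling the couplings, $\supp u\subset[0,R]$ for an integer $R\geq2$. The law $\mu$ of the $\lambda_n$ has a support $S\subset\R$ with at least two points. Subtracting a point of $S$ from all couplings and changing $V_{per}$ accordingly, we assume that $0\in S$. We write $H_0=D_0+V_{per}$. Dirac operators are in the limit point case at $\pm\infty$~\cite[Section~6]{W}. Hence $H_\omega$ is self-adjoint on its maximal domain, and its eigenvalues are simple.

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_2=\iu J$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. A term $w\sigma_2$ in the potential is removed by conjugation with the scalar phase $\e^{\iu\int w}$, which affects none of our statements. We therefore consider real symmetric potentials, and we describe them by a real function $v$ and a complex function $q$:
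\[
V=vI_2+(\Re q)\sigma_3+(\Im q)\sigma_1 .
\]
Thus $v$ is the electrostatic part. We denote by $(v_0,q_0)$, $(v_u,q_u)$ and $(v_\omega,q_\omega)$ the pairs associated with $V_{per}$, $u$ and $V_{per}+V_\omega$, and we set
\[
\Phi(x)=\int_{-\infty}^xv_u(y)\,\dd y,\qquad Y_n=|\lambda_n|\,\|q_u\|_{L^1}.
\]

\begin{defi}
The disorder is \emph{pure gauge} if the following two conditions hold.
\begin{itemize}
\item[(G1)] For every $s\in S$, $\ q_0+sq_u=q_0\,\e^{2\iu s\Phi}$ almost everywhere.
\item[(G2)] For every integer $k\geq1$, $\ q_u\,q_u(\cdot-k)=0$ almost everywhere.
\end{itemize}
\end{defi}

These conditions are easy to test. If $v_u=0$ or $q_0=0$, they mean that $q_u=0$. If $S$ has at least three points, (G1) forces $q_u=0$, because a line meets a circle at most twice. If $q_u=0$, they mean that $s\Phi\in\pi\Z$ almost everywhere on $\{q_0\neq0\}$, for all $s\in S$. This fails when $v_uq_0\neq0$ on a set of positive measure, since $\Phi'$ vanishes almost everywhere on each level set of $\Phi$. So neither of the two cases of~\cite{Z} is pure gauge.

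Let $\chi_k$ be the characteristic function of $[k,k+1)$. Our only moment assumption is
\begin{equation}\label{log}
\ec\log(1+Y_0)<\infty .
\end{equation}
It holds for every law $\mu$ when $u$ is electrostatic.

\begin{theorem}[Spectral dichotomy]\label{thm:spec}\leavevmode
\begin{enumerate}
\item If the disorder is pure gauge, then $H_\omega$ is almost surely unitarily equivalent to $H_0$. Its spectrum is then purely absolutely continuous.
\item If the disorder is not pure gauge and~\eqref{log} holds, then almost surely $H_\omega$ has pure point spectrum, and every eigenfunction satisfies $\|\chi_k\psi\|\leq C_\psi\e^{-c_\psi|k|}$ for some $c_\psi>0$.
\end{enumerate}
\end{theorem}

The decay is pointwise when $V_{per}$ and $u$ are bounded. For the dynamical results, let $P_I$ be the spectral projection of $H_\omega$ on an interval $I$, and put
\[
Q_I(j,k)=\sup\big\{\|\chi_jf(H_\omega)P_I\chi_k\| : f\text{ Borel},\ |f|\leq1\big\}\leq 1 .
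\]

\begin{theorem}[Exponential dynamical localization]\label{thm:dyn}
Assume that the disorder is not pure gauge and that~\eqref{log} holds. There is a set $M\subset\R$ without accumulation points such that the following holds for every compact interval $I\subset\R\setminus M$.
\begin{enumerate}
\item For some $c>0$, almost surely $\sup_k\e^{c|k|}Q_I(0,k)<\infty$.
\item If $\ec Y_0^\tau<\infty$ for some $\tau>0$, there are $C,c>0$ such that
\begin{equation}\label{EDL}
\ec\,Q_I(j,k)\leq C\e^{-c|j-k|}\qquad\text{for all }j,k\in\Z .
\end{equation}
\end{enumerate}
\end{theorem}

Taking $f(E)=\e^{-\iu tE}$ in~\eqref{EDL} and summing over the cells gives the moment bounds of~\cite[Theorem~2.2]{Z}.

Let $T_E(x,y)$ be the transfer matrix from $y$ to $x$ for the equation $H_\omega\psi=E\psi$. When $Y_0$ is bounded, the Lyapunov exponent $\gamma(E)=\lim_n\frac1n\ec\log\|T_E(n,0)\|$ determines the exact range of~\eqref{EDL}.

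\begin{theorem}[Optimal range of energies]\label{thm:range}
Assume that the disorder is not pure gauge and that $Y_0$ is bounded. An energy $E_0$ has a neighbourhood $I$ on which~\eqref{EDL} holds if and only if $\gamma(E_0)>0$.
\end{theorem}

For example, take the potential $\sum_n\lambda_n\chi_n\sigma_1$, with bounded couplings of both signs and nonzero mean. At $E=0$ all transfer matrices are diagonal, so this energy is excluded in~\cite{BZ,Z}. But $\gamma(0)=|\ec\lambda_0|>0$, and~\eqref{EDL} holds around $0$.

Finally, assumption~\eqref{log} cannot be weakened, even for the potentials $u$ considered in~\cite{Z}.

\begin{theorem}[Optimality of the logarithmic moment]\label{thm:sharp}
Let $\varphi:[0,\infty)\to[0,\infty)$ satisfy $\varphi(s)=o(\log s)$ as $s\to\infty$. There are a measurable $g$ with $|g|=\chi_0$ and a law $\mu$ with $\ec\varphi(|\lambda_0|)<\infty$ such that, for $V_{per}=0$ and $u=g\sigma_1$, the disorder is not pure gauge and $H_\omega$ almost surely has no eigenvalue.
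\end{theorem}

We do not treat elementary potentials with unbounded support. We also do not decide whether moments of the position operator diverge at every zero of $\gamma$.

The proof has a single probabilistic input: at a fixed energy, the expectation of $\|T_E(b,a)\|^{-1}$ is exponentially small in $b-a$, even given the potential outside $(a,b)$. We obtain it by combining three known ideas. These are the use of inverse spectral theory to exclude commuting transfer matrices~\cite{DSS,B2,Z}, the unitary representation of $SL_2(\R)$ on the projective line~\cite{Fur,SVW}, and the freezing of some couplings to recover independence~\cite{DGK}.

As in~\cite{B1,GK,JZ}, we then exclude double resonances. Those papers use two-sided large deviation estimates, which are not available under~\eqref{log}. Our substitute is the following observation. Suppose that a solution is large at two places, and cut it at its lowest point between them. On each side, its modulus makes an excursion above that level. The transfer matrix across an excursion is bounded by a \emph{power} of $\int(1+|q_\omega|)$, however low the level is. This polynomial bound is the reason why a logarithmic moment is enough.

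Throughout, $C$ and $c$ are positive constants which may change from line to line.

\section{Growth of the transfer matrices}\label{sec:3}

No moment assumption is made in this section.

\subsection{Pr\"ufer variables and gauge transformations}
Let $\psi=(\psi^\uparrow,\psi^\downarrow)^t$ be a nonzero real solution of $D_0\psi+V\psi=E\psi$, with $E\in\R$. For $\zeta=\psi^\uparrow+\iu\psi^\downarrow$, the equation reads
\begin{equation}\label{zeta}
\zeta'=-\iu(E-v)\zeta+\iu q\bar\zeta .
\end{equation}
Writing $\zeta=r\e^{-\iu\theta}$ with $r=|\psi|$, we get
\begin{equation}\label{prufer}
(\log r)'=-\Im(q\e^{2\iu\theta}),\qquad\theta'=E-v-\Re(q\e^{2\iu\theta}).
\end{equation}
In particular $\|T_E(b,a)\|\leq\exp\int_a^b|q|$. For $a<b$, we define
\[
K(a,b)=\int_a^b(1+2|q|),\qquad
D_{a,b}(E)=\|T_E(b,a)\|^{-2}\int_a^b\|T_E(x,a)\|^2\,\dd x .
\]

\begin{lemma}\label{lem:wind}
Let $U$ be an interval of length at most $1$. For a fixed initial condition at $a$, the angle $\theta(b)$ increases with $E$, and varies by at most $K(a,b)$ on $U$. Moreover, $\int_UD_{a,b}(E)\,\dd E\leq2K(a,b)$.
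\end{lemma}
\begin{proof}
By~\eqref{prufer}, $(r^2\partial_E\theta)'=r^2$, so that $\partial_E\theta(b)=r(b)^{-2}\int_a^br^2>0$. Subtracting the equations for $\theta$ at two energies bounds the variation. If $\theta_1$ and $\theta_2$ correspond to the initial conditions $(1,0)^t$ and $(0,1)^t$, then $D_{a,b}\leq\partial_E\theta_1(b)+\partial_E\theta_2(b)$, which gives the last claim.
\end{proof}

Let $\phi$ be real and locally absolutely continuous. By~\eqref{zeta}, the unitary change of unknown $\psi=\e^{\phi J}\tilde\psi$ transforms the potential according to
\begin{equation}\label{gauge}
(v,q)\longmapsto(v-\phi',\,q\e^{-2\iu\phi}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spec}(1)]
Almost surely, all the $\lambda_n$ are in $S$. The sum
\[
\phi(x)=\sum_n\lambda_n\big(\Phi(x-n)-\Phi(+\infty)\mathbf 1_{n<0}\big)
\]
is locally finite, and $v_\omega-\phi'=v_0$. We claim that $q_\omega=q_0\e^{2\iu\phi}$ almost everywhere. On $\{q_0=0\}$, (G1) and periodicity give $q_u(\cdot-n)=0$ for all $n$, so both sides vanish. If $\{q_0\neq0\}$ has positive measure, (G1) on $(R,\infty)$ gives $\e^{2\iu s\Phi(+\infty)}=1$ for $s\in S$. On this set, (G1) and then (G2) yield
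\[
\e^{2\iu\phi}=\prod_n\Big(1+\frac{\lambda_nq_u(\cdot-n)}{q_0}\Big)=1+\sum_n\frac{\lambda_nq_u(\cdot-n)}{q_0}=\frac{q_\omega}{q_0}.
\]
By~\eqref{gauge}, $H_\omega$ is unitarily equivalent to the periodic operator $H_0$, whose spectrum is purely absolutely continuous~\cite[Section~12]{W}.
\end{proof}

\subsection{The critical set}
From now on, the disorder is not pure gauge. Then there is a configuration $\eta\in S^\Z$, with finite support in $\{0,1,2,\dots\}$, such that
\begin{equation}\label{eta}
q_\eta\neq q_0\exp\Big(2\iu\sum_n\eta_n\Phi(\cdot-n)\Big)\quad\text{on a subset of $(0,\infty)$ of positive measure.}
\end{equation}
Indeed, if (G1) fails for $s$, we take $\eta=s\delta_0$. If (G1) holds and (G2) fails for $k$, we take $\eta=s\delta_0+s\delta_k$ with $s\in S\setminus\{0\}$. Where $q_uq_u(\cdot-k)\neq0$, we then have $q_0\ne0$, and the two sides of~\eqref{eta} differ by $s^2q_uq_u(\cdot-k)/q_0$.

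Fix an integer $L$ such that $\eta$ is supported in $\{0,\dots,L-R\}$. For $z\in\C$, let $A(z)$ and $B(z)$ be the transfer matrices from $0$ to $L$ of $H_0$ and $H_\eta$. They are entire in $z$. We define
\[
\Delta(z)=\det\big(A(z)^2B(z)^2-B(z)^2A(z)^2\big),\qquad M=\{E\in\R:\Delta(E)=0\}.
\]

For $\Im z>0$, the values at $0$ of the solutions which are square integrable at $+\infty$ form a line in $\C^2$. We call it the \emph{Weyl line}; its slope is the Weyl--Titchmarsh function. We use the following case of a uniqueness theorem of Clark and Gesztesy.

\begin{theorem}[\cite{CG}, Theorem~1.2]\label{thm:CG}
If two real symmetric traceless potentials in $L^1_{loc}([0,\infty))$ have the same Weyl line for all $z$ with $\Im z>0$, they are equal almost everywhere.
\end{theorem}

\begin{lemma}\label{lem:M}
The set $M$ has no accumulation point. For $E\in\R\setminus M$, no probability measure on $P(\R^2)$ is invariant under both $A(E)$ and $B(E)$.
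\end{lemma}
\begin{proof}
For the first claim, suppose that $\Delta\equiv0$. On a stability interval of $H_0$, seen as a $2L$-periodic operator, $A(E)^2$ has nonreal eigenvalues $\kappa,\bar\kappa$ with eigenvectors $w,\bar w$. In this basis, the real matrix $B(E)^2$ has the form $\left(\begin{smallmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{smallmatrix}\right)$, and $\Delta(E)=(\kappa-\bar\kappa)^2|\beta|^2$. So $A^2$ and $B^2$ commute on an interval, hence on $\C$.

Let $\Im z>0$, and let $\ell_0$ and $\ell_\eta$ be the Weyl lines of $H_0$ and $H_\eta$. Both potentials equal $V_{per}$ on $(L,\infty)$, so $A\ell_0=\ell_0=B\ell_\eta$. Each of $A$ and $B$ is the monodromy matrix of a self-adjoint periodic operator at a nonreal energy. Its two eigenvalues therefore have different moduli, and it has the same eigenlines as its square. Since $A^2$ and $B^2$ commute, $B\ell_0=\ell_0$, and so $\ell_\eta=\ell_0$.

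Now apply~\eqref{gauge} to each operator, with $\phi(x)=\int_0^xv$. The potentials become traceless, and the Weyl lines do not change. Theorem~\ref{thm:CG} gives $q_\eta\e^{-2\iu\int_0^xv_\eta}=q_0\e^{-2\iu\int_0^xv_0}$ for almost every $x>0$, which contradicts~\eqref{eta}.

For the second claim, recall Furstenberg's lemma~\cite{Fur}: the stabilizer in $SL_2(\R)$ of a probability measure on $P(\R^2)$ either is compact, hence abelian, or preserves a set of one or two lines. If it contains $A(E)$ and $B(E)$, then in both cases their squares have a common eigenvector in $\C^2$, so $\Delta(E)=0$.
\end{proof}

\subsection{A conditional estimate}
For integers $i<j$, let $\cG_{i,j}$ be the $\sigma$-algebra generated by the $\lambda_n$ with $n<i$ or $n>j-R$. The potential outside $(i,j)$ is $\cG_{i,j}$-measurable.

\begin{defi}
An open interval $U$ of length at most $1$ is a \emph{growth interval} if there are $C,c_0>0$ such that
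\begin{equation}\label{growth}
\ec\big(\|T_E(b,a)\|^{-1}\,\big|\,\cG_{i,j}\big)\leq C\e^{-c_0(j-i)}
\end{equation}
for all $E\in U$, all integers $i<j$, and all $\cG_{i,j}$-measurable $a\in(i-1,i]$ and $b\in[j,j+1)$.
\end{defi}

\begin{prop}\label{prop:growth}
Every $E_0\in\R\setminus M$ belongs to a growth interval.
\end{prop}
\begin{proof}
Write $A=A(E_0)$ and $B=B(E_0)$.

\emph{Step 1.} There is $k$ such that no two probability measures $\nu,\nu'$ on $P(\R^2)$ satisfy $g\nu=\nu'$ for all words $g$ of length $k$ in $A$ and $B$. Indeed, suppose that such a measure $\nu_k$ exists for each $k$. Comparing the words $A^{k-1-p}BA^p$ and $A^k$ gives $BA^p\nu_k=A^{p+1}\nu_k$ for $0\leq p<k$. The average $\bar\nu_k=\frac1k\sum_{p<k}A^p\nu_k$ then satisfies $B\bar\nu_k=A\bar\nu_k$ and $\|A\bar\nu_k-\bar\nu_k\|\leq2/k$. A weak limit point of $(\bar\nu_k)$ contradicts Lemma~\ref{lem:M}. We fix such a $k$ and put $\ell=kL$.

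\emph{Step 2.} Let $m$ be the uniform probability measure on $P(\R^2)$, whose points we represent by unit vectors. The formula
\[
(\pi(g)f)(w)=|g^{-1}w|^{-1}f\big(g^{-1}w/|g^{-1}w|\big)
\]
defines a unitary representation of $SL_2(\R)$ on $L^2(m)$. It satisfies
\begin{equation}\label{pi}
|\pi(g)f|^2m=g\,(|f|^2m),\qquad\langle\pi(g)1,1\rangle\geq\|g\|^{-1}.
\end{equation}
The matrix $T_E(\ell,0)$ is a continuous function of $E$, of the \emph{inner} couplings $\lambda_0,\dots,\lambda_{\ell-R}$, and of the \emph{outer} couplings $\lambda_n$ with $-R<n<0$ or $\ell-R<n<\ell$. Let $\ec_{in}$ denote integration over the inner ones. We claim that there is $\delta\in(0,1/2)$ such that
\begin{equation}\label{gap}
\|\ec_{in}\pi(T_E(\ell,0))\|\leq1-\delta
\end{equation}
whenever $|E-E_0|<\delta$ and all outer couplings lie in $(-\delta,\delta)$.

Otherwise, there are energies tending to $E_0$, outer couplings tending to $0$, and unit vectors $f_n$, such that the corresponding random matrices $T_n$ and the vectors $h_n=\ec_{in}\pi(T_n)f_n$ satisfy $\|h_n\|\to1$. Then
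\[
\ec_{in}\|\pi(T_n)f_n-h_n\|^2=1-\|h_n\|^2\longrightarrow0 .
\]
Along a subsequence, $\pi(T_n)f_n-h_n\to0$ almost surely, and $|f_n|^2m$ and $|h_n|^2m$ converge weakly to probability measures $\nu$ and $\nu'$. Let $T=\lim T_n$, which is the transfer matrix at $E_0$ with zero outer couplings. By~\eqref{pi}, $T\nu=\nu'$ for almost all inner couplings. By continuity, this holds for all inner couplings in $S$. Every word of length $k$ in $A$ and $B$ is such a matrix $T$, which contradicts Step~1.

\emph{Step 3.} Consider the blocks $[i+p\ell,i+(p+1)\ell]$ for $0\leq p<P=\lfloor(j-i)/\ell\rfloor$. We may assume $P\geq1$. Call a block good if its outer couplings lie in $(-\delta,\delta)$. Condition on all the couplings which are not inner to a block; the resulting $\sigma$-algebra contains $\cG_{i,j}$. Then $T_E(b,a)$ is a product of independent block matrices and of two fixed matrices at the ends. For $|E-E_0|<\delta$, \eqref{pi} and~\eqref{gap} bound the conditional expectation of $\|T_E(b,a)\|^{-1}$ by $(1-\delta)^{\#\{\text{good blocks}\}}$.

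The blocks with $p$ odd and $p\leq P-2$ are good independently of each other and of $\cG_{i,j}$. Each is good with probability $p_0=\mu((-\delta,\delta))^{2R-2}$, which is positive because $0\in S$. The left side of~\eqref{growth} is therefore at most $(1-\delta p_0)^{\lfloor(P-1)/2\rfloor}$.
\end{proof}

\section{Critical energies with positive Lyapunov exponent}\label{sec:4}

This section is needed only for Theorem~\ref{thm:range}.

\begin{prop}\label{prop:crit}
If $Y_0$ is bounded and $\gamma(E_0)>0$, then $E_0$ belongs to a growth interval.
\end{prop}

The delicate case is when the transfer matrices at $E_0$ are simultaneously diagonalizable. For general perturbations of such matrices, Duarte and Klein~\cite{DK} proved uniform large deviation bounds which are subexponential. We obtain exponential bounds on the lower tail by using monotonicity in the energy.

Let $\xi_n=(\lambda_{n-R+1},\dots,\lambda_{n-1})$ and $\cF_n=\sigma(\lambda_k:k<n)$. The variable $\xi_{n+R}$ is independent of $\cF_n$, and in particular of $\xi_n$. Hence, for a measurable function $f$ with values in $[0,\infty)$,
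\begin{equation}\label{bdd}
f(\xi_0)\leq C(1+f(\xi_R))\text{ almost surely}\quad\Longrightarrow\quad f(\xi_0)\text{ is essentially bounded}.
\end{equation}

A \emph{local cocycle} is a sequence $X_n=X(\xi_n,\xi_{n+1})$, where $X$ is an essentially bounded measurable function with values in $SL_2(\R)$. We write $X^{(n)}=X_{n-1}\cdots X_0$. Suppose that its Lyapunov exponent $\gamma$ is positive. Oseledets' theorem then gives distinct \emph{stable} and \emph{unstable} lines $\ell_n^s$ and $\ell_n^u$, which $X_n$ maps to $\ell^s_{n+1}$ and $\ell^u_{n+1}$. Vectors in $\ell^s_n$ decay at rate $\gamma$ in positive time, and all others grow at rate $\gamma$. The line $\ell_n^u$ plays the same role in negative time.

We say that $X$ is \emph{robustly expanding} if there are $C,c>0$ such that every local cocycle $\tilde X$ close enough to $X$ in $L^\infty$ satisfies
\[
\pc\big(|\tilde X^{(n)}w|\leq\e^{cn}\big)\leq C\e^{-cn}\qquad\text{for all $n\geq1$ and all unit vectors }w .
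\]
The next lemma is a variant, for finitely dependent matrices, of classical facts about independent products~\cite{BL,FK}.

\begin{lemma}\label{lem:alt}
Let $X$ be a local cocycle with positive Lyapunov exponent. Either $X$ is robustly expanding, or $\ell^s_0$ is almost surely a function of $\xi_0$.
\end{lemma}
\begin{proof}
Let $d$ be the angle between lines. For $\delta\geq0$, put
\[
a_\delta(\xi)=\sup_{\ell\in P(\R^2)}\pc\big(d(\ell_0^s,\ell)\leq\delta\,\big|\,\xi_0=\xi\big),\qquad\bar a_\delta=\ec\,a_\delta(\xi_0).
\]
By compactness of $P(\R^2)$ and dominated convergence, $\bar a_\delta\to\bar a_0$ as $\delta\to0$. The line $\ell^s_n$ depends only on $\xi_n$ and on the $\lambda_k$ with $k\geq n$. Conditioning first on $\cF_{n+R}$, we get, for every $\cF_{n+R}$-measurable line $\ell$,
\begin{equation}\label{atom}
\pc\big(d(\ell^s_{n+R},\ell)\leq\delta\,\big|\,\cF_n\big)\leq\ec\big(a_\delta(\xi_{n+R})\,\big|\,\cF_n\big)=\bar a_\delta .
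\end{equation}

Suppose that $\bar a_0>0$. Choose measurably a largest atom $\ell(\xi_0)$ of the conditional law of $\ell^s_0$ (any line if there is no atom). The event $\mathcal A=\{\ell^s_0=\ell(\xi_0)\}$ has probability $\bar a_0$. It coincides with $\{\ell^s_{n+R}=X^{(n+R)}\ell(\xi_0)\}$, so $\pc(\mathcal A\,|\,\cF_n)\leq\bar a_0$ for all $n\geq0$ by~\eqref{atom}. Martingale convergence gives $\mathbf 1_{\mathcal A}\leq\bar a_0$ almost surely. Hence $\bar a_0=1$, which is the second alternative.

Suppose that $\bar a_0=0$. Consider the event that $|X_{n-1}\cdots X_Rw'|\geq\e^{\gamma n/2}|w'|$ for every $w'$ making an angle larger than $\delta$ with $\ell^s_R$. It is independent of $\cF_0$. For fixed $\delta>0$, the probability $\epsilon_{n,\delta}$ that it fails tends to $0$ as $n\to\infty$. With $p=\bar a_\delta+\epsilon_{n,\delta}$, inequality~\eqref{atom} gives, for every $\cF_0$-measurable unit vector $w$,
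\[
\ec\big(\log|X^{(n)}w|\,\big|\,\cF_0\big)\geq(1-p)\frac{\gamma n}2-(pn+R)\log\|X\|_\infty .
\]
Choose $\delta$ small, then $n=n_1$ large, so that the right side is at least $2$. For $\tilde X$ close to $X$, the variable $\log|\tilde X^{(n_1)}w|$ is uniformly bounded and has conditional expectation at least $1$. Since $\e^{-x}\leq1-x+x^2$ for $|x|\leq1$, there is $\tau>0$ such that $\ec(|\tilde X^{(n_1)}w|^{-\tau}\,|\,\cF_0)\leq1-\tau/2$. The vector $\tilde X^{(n)}w$ is $\cF_n$-measurable, so this bound can be iterated. We obtain $\ec|\tilde X^{(n)}w|^{-\tau}\leq C\e^{-cn}$, and Markov's inequality shows that $X$ is robustly expanding.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Since $Y_0$ is bounded, transfer matrices over bounded distances are uniformly bounded. Moreover, $T_E(j-R,i+R)$ is independent of $\cG_{i,j}$ when $j-i>2R$. It is therefore enough to prove that
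\begin{equation}\label{uncond}
\ec\|T_{E_0+t}(n,0)\|^{-1}\leq C\e^{-cn}\quad\text{for all $n\geq 1$ and all small }t.
\end{equation}
By continuity, we may assume that $t\neq0$. Variation of constants gives, uniformly in $\omega$,
\begin{equation}\label{taylor}
T_{E_0+t}(n+1,n)=T_{E_0}(n+1,n)\Big(I_2-tJ\int_n^{n+1}T_{E_0}(x,n)^t\,T_{E_0}(x,n)\,\dd x+O(t^2)\Big).
\end{equation}

We apply Lemma~\ref{lem:alt} to $T_{E_0}(n+1,n)$, and also to $T_{E_0}(-n-1,-n)$, which is a local cocycle for the reflected couplings $(\lambda_{-k-R})_k$. If one of them is robustly expanding, \eqref{uncond} follows, because $\|T\|=\|T^{-1}\|\geq1$ in $SL_2(\R)$.

Otherwise, both $\ell^s_n$ and $\ell^u_n$ are functions of $\xi_n$. The angle between them changes by a bounded factor in $R$ steps, so it is bounded below by~\eqref{bdd}. Hence there is a bounded $F(\xi_n)\in SL_2(\R)$ whose columns span $\ell^u_n$ and $\ell_n^s$. Using~\eqref{taylor} and $F^{-1}J=JF^t$, we find
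\[
X_n(t):=F(\xi_{n+1})^{-1}T_{E_0+t}(n+1,n)F(\xi_n)=\begin{pmatrix}d_n&0\\0&d_n^{-1}\end{pmatrix}\big(I_2-tJ\Theta_n+O(t^2)\big),
\]
where $\ec\log|d_0|=\gamma(E_0)$ and $cI_2\leq\Theta_n\leq CI_2$. It remains to prove~\eqref{uncond} for the products $X^{(n)}(t)$.

Let $w_n\in[c,C]$ be the lower right entry of $\Theta_n$. As $t\to0$, uniformly,
\[
\hat X_n(t):=\begin{pmatrix}1&0\\0&t\end{pmatrix}X_n(t)\begin{pmatrix}1&0\\0&t\end{pmatrix}^{-1}\longrightarrow\hat X_n:=\begin{pmatrix}d_n&d_nw_n\\0&d_n^{-1}\end{pmatrix}.
\]
The limit is a local cocycle with exponent $\gamma(E_0)$. If it is robustly expanding, we are done, since $\|X^{(n)}(t)\|\geq|\hat X^{(n)}(t)(1,0)^t|$ for $0<|t|\leq1$.

If it is not, its stable line at time $n$ is a function of $\xi_n$, by Lemma~\ref{lem:alt}. Multiplying out the triangular matrices shows that this line is spanned by $(-h_n,1)^t$, where
\[
h_n=\sum_{k\geq n}\frac{w_k}{(d_n\cdots d_{k-1})^2}=w_n+\frac{h_{n+1}}{d_n^2}.
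\]
We have $h_n\geq c$, and $h_n$ is bounded by~\eqref{bdd}. Consequently $d_n^2h_n/h_{n+1}=h_n/(h_n-w_n)\geq1+c$. After a further bounded conjugation by $\diag(h_n^{-1/2},h_n^{1/2})$, the matrices $X_n(0)$ are thus diagonal, with first entry of modulus at least $\sqrt{1+c}$. For small $t$, the conjugated matrices $X_n(t)$ preserve the cone $\{(x,y):|x|\geq|y|\}$, and on it they multiply $|x|$ by at least a fixed factor larger than $1$. So $\|X^{(n)}(t)\|\geq c\,\e^{cn}$ almost surely, and~\eqref{uncond} holds in this case too.
\end{proof}

\section{Elimination of double resonances}\label{sec:5}

In this section, $U$ is a growth interval with rate $c_0$, and $I\subset U$ is a compact interval.

\subsection{Excursions}
\begin{defi}
Let $\psi$ be a real solution at a real energy $E$, let $r=|\psi|$, and let $\Lambda\geq1$ and $\rho>0$. An interval $[a,b]$ is a \emph{$(\Lambda,\rho)$-excursion} of $\psi$ if
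\[
r\geq\rho\text{ on }[a,b],\qquad r(a),r(b)\leq\Lambda\rho,\qquad\Lambda^{-1}\leq\int_a^br^2\leq\Lambda,\qquad K(a,b)\leq\Lambda .
\]
\end{defi}

No lower bound on $\rho$ is assumed. In the next lemma, the energy window is proportional to $\rho^2$ and the lower bound on $D_{a,b}$ to $\rho^{-2}$, so $\rho$ will disappear when we integrate in the energy.

\begin{lemma}\label{lem:exc}
If $[a,b]$ is a $(\Lambda,\rho)$-excursion of $\psi$ and $|t|\leq\min(1,\rho^2/(4\Lambda^3))$, then
\[
\|T_{E+t}(b,a)\|\leq5\Lambda^3\qquad\text{and}\qquad D_{a,b}(E+t)\geq\frac1{60\Lambda^9\rho^2}.
\]
\end{lemma}
\begin{proof}
Write a real solution at energy $E+t$ as $\tilde\psi=\alpha\psi+\beta r^{-2}J\psi$, so that $|\tilde\psi|^2=\alpha^2r^2+\beta^2r^{-2}$. In complex notation, $\tilde\zeta=w\zeta$ with $w=\alpha+\iu\beta r^{-2}$. Equation~\eqref{zeta} gives $w'=-\iu tw+2q\e^{2\iu\theta}\Im w$. With~\eqref{prufer}, this becomes
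\[
\alpha'=\big(t+2\Re(q\e^{2\iu\theta})\big)r^{-2}\beta,\qquad\beta'=-tr^2\alpha .
\]
Let $\alpha^*$ and $\beta^*$ be the maxima of $|\alpha|$ and $|\beta|$ on $[a,b]$. On this interval,
\begin{equation}\label{ab}
|\alpha-\alpha(a)|\leq\frac{\Lambda}{\rho^2}\beta^*,\qquad\beta^*\leq|\beta(a)|+\frac{\rho^2}{4\Lambda^2}\alpha^* .
\end{equation}
If $|\tilde\psi(a)|=1$, then $|\alpha(a)|\leq1/\rho$ and $|\beta(a)|\leq\Lambda\rho$. By~\eqref{ab}, $\alpha^*\leq2\Lambda^2/\rho+\alpha^*/4$. Hence $\alpha^*\leq3\Lambda^2/\rho$ and $\beta^*\leq2\Lambda\rho$, so that $|\tilde\psi(b)|\leq3\Lambda^3+2\Lambda$. This proves the first bound.

If $\tilde\psi(a)=\psi(a)$, then $\alpha(a)=1$ and $\beta(a)=0$. Now~\eqref{ab} gives $|\alpha-1|\leq\alpha^*/4$, whence $\alpha\geq2/3$. Therefore $\|T_{E+t}(x,a)\|\geq2r(x)/(3\Lambda\rho)$, and $\int_a^b\|T_{E+t}(x,a)\|^2\dd x\geq4/(9\Lambda^3\rho^2)$. Dividing by $25\Lambda^6$ proves the second bound.
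\end{proof}

\subsection{The probability of two excursions}
We restrict the endpoints of excursions to a random grid $\Gamma$ adapted to the potential. For $n\in\Z$ and an integer $p\geq0$, the point of $\Gamma$ with \emph{label} $(n,p)$ is the first $x\in[n,n+1)$ such that $\int_n^x|q_\omega|=p$, if there is one. The grid is locally finite and contains $\Z$. It cuts $[n,n+1]$ into at most $K(n,n+1)$ closed intervals, which we call \emph{steps}. By~\eqref{prufer}, the modulus of a real solution varies by a factor at most $\e$ on each step.

Put $K_N=K(-N,N)$ and
\[
Z_N=\sum\int_U\|T_E(b,a)\|^{-1}D_{a',b'}(E)\,\dd E .
\]
The sum runs over all pairs of intervals $[a,b]$, $[a',b']$ with endpoints in $\Gamma\cap[-N,N]$, with disjoint interiors, and with $b-a\geq N/3$. We also set
\[
\epsilon=\frac{c_0}{100},\qquad\Lambda_N=\e^{\epsilon N},\qquad
\Omega_n=\big\{K_N\leq\Lambda_N^{1/10}\text{ and }Z_N<\Lambda_N^{-16}\text{ for all }N\geq n\big\}.
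\]
The events $\Omega_n$ increase with $n$. Below, $n_0$ is a sufficiently large deterministic integer.

\begin{lemma}\label{lem:proba}
For $n\geq n_0$,
\begin{equation}\label{proba}
\pc(\Omega_n^c)\leq C\e^{-\epsilon n}+\sum_{l\in\Z}\pc\big(Y_0>\e^{\epsilon\max(|l|,n)/20}\big).
\end{equation}
The right side tends to $0$ under~\eqref{log}. It decays exponentially if $\ec Y_0^\tau<\infty$ for some $\tau>0$.
\end{lemma}
\begin{proof}
We have $K_N\leq CN+2\sum_{|l|\leq N+R}Y_l$. If $Y_l\leq\e^{\epsilon\max(|l|,n)/20}$ for all $l$, then $K_N\leq\Lambda_N^{1/10}$ for all $N\geq n$. This accounts for the sum in~\eqref{proba}.

On $\{K_N\leq\Lambda_N\}$, the points of $\Gamma\cap[-N,N]$ have labels in $[-N,N]\times[0,\Lambda_N]$. There are thus at most $C\Lambda_N^8$ choices of labels for $a,b,a',b'$. Fix a choice which can contribute to $Z_N$. It determines the integers $i=\lceil a\rceil$ and $j=\lfloor b\rfloor$, and $j-i\geq N/3-2$. Each of the four points is an integer or lies in a unit cell outside $(i,j)$. Their existence and their positions are therefore $\cG_{i,j}$-measurable. So are $K(a',b')$ and $D_{a',b'}$, because $[a',b']$ does not meet $(i,j)$.

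In the term with these labels, we replace the condition $K_N\leq\Lambda_N$ by the weaker one $K(a',b')\leq\Lambda_N$, and we condition on $\cG_{i,j}$. By~\eqref{growth} and Lemma~\ref{lem:wind}, the expectation of this term is at most $C\Lambda_N\e^{-c_0N/3}$. Markov's inequality gives
\[
\pc\big(K_N\leq\Lambda_N,\ Z_N\geq\Lambda_N^{-16}\big)\leq C\Lambda_N^{25}\e^{-c_0N/3}\leq C\e^{-\epsilon N}.
\]
Summing over $N\geq n$ proves~\eqref{proba}. Under~\eqref{log}, $\sum_l\pc(Y_0>\e^{\epsilon|l|/20})$ is finite, so the right side of~\eqref{proba} tends to $0$ by dominated convergence. The last claim follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:two}
Let $N\geq n\geq n_0$ and $\omega\in\Omega_n$. There is no real solution with energy in $I$ which has, for some $\rho>0$, two $(\Lambda_N,\rho)$-excursions $[a_-,b]$ and $[b,a_+]$ with $a_-,b,a_+\in\Gamma\cap[-N,N]$ and $a_+-a_-\geq N-2$.
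\end{lemma}
\begin{proof}
Suppose that there is one, with energy $E$. The longer excursion has length at least $N/3\geq1$. In particular $\rho^2\leq\Lambda_N$, so $t_0=\rho^2/(4\Lambda_N^3)$ is at most $\Lambda_N^{-2}$, and $[E-t_0,E+t_0]\subset U$. We apply the first bound of Lemma~\ref{lem:exc} to the longer excursion and the second bound to the other one:
\[
Z_N\geq2t_0\cdot\frac1{5\Lambda_N^3}\cdot\frac1{60\Lambda_N^9\rho^2}=\frac{\Lambda_N^{-15}}{600}\geq\Lambda_N^{-16}.
\]
This contradicts the definition of $\Omega_n$.
\end{proof}

\subsection{Decay of solutions}
We measure solutions with the weight
\[
W(\psi)=\sum_{l\in\Z}\e^{-\epsilon|l|}\|\chi_l\psi\|^2 .
\]

\begin{prop}\label{prop:decay}
Let $n\geq n_0$ and $\omega\in\Omega_n$. Every real solution $\psi$ with energy in $I$ and $W(\psi)<\infty$ satisfies
\[
\min\big(\|\chi_0\psi\|^2,\|\chi_k\psi\|^2\big)\leq\e^{-\epsilon|k|/2}\,W(\psi)\qquad\text{for all }|k|\geq n .
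\]
\end{prop}
\begin{proof}
We normalize $W(\psi)=1$. Then $\int_{-N}^Nr^2\leq\Lambda_N$ for all $N$.

We first show that $\liminf r=0$ along $\Gamma$, both at $+\infty$ and at $-\infty$. If this fails at $+\infty$, then $r\geq\rho>0$ on $[0,\infty)$. Each closed unit cell in $[0,N]$ contains a point where $r\leq\Lambda_N^{1/2}$, and hence a point of $\Gamma$ where $r\leq\e\Lambda_N^{1/2}$. Choose such points $a_-,b,a_+$ of $\Gamma$ in the cells starting at $0$, $\lfloor N/2\rfloor$ and $N-1$. For large $N$, we have $\e\Lambda_N^{1/2}\leq\Lambda_N\rho$ and $\rho^2\geq\Lambda_N^{-1}$. So $[a_-,b]$ and $[b,a_+]$ are $(\Lambda_N,\rho)$-excursions, which contradicts Lemma~\ref{lem:two}. The argument at $-\infty$ is the same.

Now suppose that $\|\chi_0\psi\|^2$ and $\|\chi_k\psi\|^2$ both exceed $\e^{-\epsilon|k|/2}$, for some $|k|\geq n$. Each of the two cells consists of at most $K_{|k|+1}\leq\e^{\epsilon|k|/2}$ steps. So each contains a step on which $\int r^2\geq\e^{-\epsilon|k|}$. Call these steps $[x_1,y_1]$ and $[x_2,y_2]$, from left to right. Let $b$ minimize $r$ on $\Gamma\cap[y_1,x_2]$, and put
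\[
a_-=\max\{x\in\Gamma:x\leq x_1,\ r(x)\leq r(b)\},\qquad
a_+=\min\{x\in\Gamma:x\geq y_2,\ r(x)\leq r(b)\}.
\]
These points exist by the first part of the proof. Every step in $[a_-,a_+]$ has an endpoint where $r\geq r(b)$. Hence $r\geq\rho:=r(b)/\e$ on $[a_-,a_+]$, while $r\leq\e\rho$ at $a_-$, $b$ and $a_+$.

Let $N$ be the least integer such that $[a_-,a_+]\subset[-N,N]$. Since $[a_-,a_+]$ meets both $(0,1)$ and $(k,k+1)$, we have $N\geq|k|$ and $a_+-a_-\geq N-2$. The integrals of $r^2$ over $[a_-,b]$ and over $[b,a_+]$ lie between $\e^{-\epsilon|k|}\geq\Lambda_N^{-1}$ and $\Lambda_N$, and $K_N\leq\Lambda_N$. These two intervals are therefore $(\Lambda_N,\rho)$-excursions, which contradicts Lemma~\ref{lem:two}.
\end{proof}

\section{Localization}\label{sec:6}

\subsection{Localization in a growth interval}
\begin{prop}\label{prop:loc}
Assume~\eqref{log}, and let $I$ be a compact subinterval of a growth interval. Almost surely, the spectrum of $H_\omega$ in $I$ is pure point, with exponentially decaying eigenfunctions. Both conclusions of Theorem~\ref{thm:dyn} hold for $I$.
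\end{prop}
\begin{proof}
By Lemma~\ref{lem:proba}, almost every $\omega$ belongs to $\Omega_n$ for some $n\geq n_0$. For $\omega\in\Omega_n$, Lemma~\ref{lem:trace} gives
\begin{equation}\label{traces}
\tr(\chi_lP_I\chi_l)\leq C\e^{\epsilon\max(|l|,n)/10},\qquad
\sum_l\e^{-\epsilon|l|}\tr(\chi_lP_I\chi_l)\leq C\e^{\epsilon n/10}.
\end{equation}
By Lemma~\ref{lem:gen}, for spectrally almost every $E\in I$ there is a nonzero real solution with $W(\psi)<\infty$. Any such solution has $\chi_0\psi\neq0$, so Proposition~\ref{prop:decay} gives $\|\chi_k\psi\|^2\leq\e^{-\epsilon|k|/2}W(\psi)$ for large $|k|$. Thus spectrally almost every $E\in I$ is an eigenvalue, and the spectrum in $I$ is pure point. The same bound applies to every eigenfunction with energy in $I$, since eigenfunctions can be taken real.

Let $\psi_E$ be these eigenfunctions, normalized. For $|k|\geq n$, Proposition~\ref{prop:decay}, the Cauchy--Schwarz inequality and~\eqref{traces} give
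\begin{align*}
Q_I(0,k)\leq\sum_E\|\chi_0\psi_E\|\,\|\chi_k\psi_E\|
&\leq\e^{-\epsilon|k|/4}\Big(\sum_EW(\psi_E)\Big)^{1/2}\Big(\sum_E\big(\|\chi_0\psi_E\|^2+\|\chi_k\psi_E\|^2\big)\Big)^{1/2}\\
&\leq C\e^{-\epsilon|k|/4}\,\e^{\epsilon|k|/10}\leq C\e^{-\epsilon|k|/10},
\end{align*}
where $C$ depends neither on $\omega$ nor on $n$. This is the almost sure bound. Taking $n=|k|$ and using $Q_I\leq1$, we also get
\[
\ec\,Q_I(0,k)\leq C\e^{-\epsilon|k|/10}+\pc(\Omega_{|k|}^c).
\]
If $\ec Y_0^\tau<\infty$, Lemma~\ref{lem:proba} and stationarity yield~\eqref{EDL}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:spec}(2) and~\ref{thm:dyn}]
By Proposition~\ref{prop:growth}, a compact interval in $\R\setminus M$ is a finite union of intervals to which Proposition~\ref{prop:loc} applies. Since $Q_I$ is subadditive in $I$, Theorem~\ref{thm:dyn} follows. Countably many such intervals cover $\R\setminus M$, and $M$ is countable, so the spectrum is almost surely pure point.

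It remains to check that $M$ almost surely contains no eigenvalue. For fixed $E$, we have $\sum_l\ec\tr(\chi_lP_{\{E\}}\chi_l)\leq1$, because eigenvalues are simple. The terms of this sum are equal by stationarity, so they vanish.
\end{proof}

By~\eqref{prufer}, $\sup_{[k,k+1]}r^2\leq\int_k^{k+1}(1+2|q_\omega|)r^2$. If $V_{per}$ and $u$ are bounded, \eqref{log} implies that almost surely $1+2|q_\omega|\leq\e^{o(|k|)}$ on $[k,k+1]$. This gives the pointwise decay mentioned after Theorem~\ref{thm:spec}.

\subsection{The exact range of energies}
\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $\gamma(E_0)>0$, we apply Propositions~\ref{prop:crit} and~\ref{prop:loc}.

Conversely, suppose that $\gamma(E_0)=0$ and that~\eqref{EDL} holds, with rate $c$, on a neighbourhood $I$ of $E_0$. Almost surely, $\frac1n\log\|T_{E_0}(n,0)\|\to0$, so no nonzero solution at $E_0$ decays exponentially. Hence $E_0\in\sigma(H_\omega)$. Indeed, at a point of the resolvent set the Weyl solutions decay exponentially, by the Combes--Thomas argument applied to $\e^{\delta x}H_\omega\e^{-\delta x}=H_\omega-\delta J$. By Theorem~\ref{thm:spec}, every neighbourhood of $E_0$ therefore contains an eigenvalue.

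Since $\gamma(E_0)=0$, there are an integer $n_1$ and a neighbourhood $U\subset I$ of $E_0$ such that
\[
\ec\sup_{E\in U}\log\|T_E(n_1,0)\|<cn_1/4 .
\]
By the ergodic theorem, almost surely $\sup_{E\in U}\|T_E(k,0)\|\leq\e^{ck/4}$ for all large multiples $k$ of $n_1$. Let $\psi$ be a normalized eigenfunction with eigenvalue $E\in U$. Taking $f=\mathbf 1_{\{E\}}$ in the definition of $Q_I$, we get, for those $k$,
\[
Q_I(0,k)\geq\|\chi_0\psi\|\,\|\chi_k\psi\|\geq c_\psi\e^{-ck/4},\qquad c_\psi>0 .
\]
But~\eqref{EDL} implies that $\sum_k\e^{c|k|/2}Q_I(0,k)<\infty$ almost surely, a contradiction.
\end{proof}

\section{Optimality of the logarithmic moment}\label{sec:7}

We now prove Theorem~\ref{thm:sharp}. We choose $u$ so that, for certain large couplings, a part of the unit cell behaves like a very long free segment. Such segments prevent solutions from being square integrable, much as the long gaps do for the sparse potentials of Pearson~\cite{Pea}.

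Start with $n_0=s_0=1$. For $k\geq1$, we choose an integer $n_k\geq k2^kn_{k-1}$ and set
\[
L_k=8n_ks_{k-1},\qquad h_k=16^{-L_k},\qquad s_k=2L_k/h_k,\qquad p_k=k/n_k .
\]
Since $\log s_k\leq4L_k$, we have $p_k\varphi(s_k)\leq32ks_{k-1}\varphi(s_k)/\log s_k$. We take $n_k$ so large that this is at most $2^{-k}$. Let $\mu$ give mass $p_k$ to $s_k$ for $k\geq1$, and the remaining mass to $0$. Then $\ec\varphi(|\lambda_0|)<\infty$, and $n_k\sum_{l>k}p_l\leq2^{-k}$.

The interval $\mathcal I_k=[2^{-k},2^{1-k}]$ splits into a whole number of periods of length $h_k$. We define a continuous function $G$, vanishing outside $(0,1)$, as follows. On each period in $\mathcal I_k$, it goes from $0$ up to $h_k/4$, down to $-h_k/4$ and back to $0$, with slopes $\pm1$. We take $g=G'$, $u=g\sigma_1$ and $V_{per}=0$. Since $q_0=0$ and $q_u\neq0$, the disorder is not pure gauge.

\begin{lemma}\label{lem:cell}
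Fix $E\in\R$. For all large $k$, every solution of $D_0\psi+s_ku\psi=E\psi$ satisfies
\[
\int_0^1|\psi|^2\geq\e^{L_k/2}|\psi(0)|^2 .
\]
\end{lemma}
\begin{proof}
Put $y=\e^{s_kG\sigma_3}\psi$ and $\mathcal H=\e^{-2s_kG\sigma_3}$. Since $J\sigma_1=-\sigma_3$ and $J\sigma_3=-\sigma_3J$, we have
\[
y'=-EJ\mathcal Hy,\qquad|\psi|^2=\langle y,\mathcal Hy\rangle,\qquad y(0)=\psi(0).
\]
On $[0,2^{-k}]$, we have $|2s_kG|\leq s_kh_{k+1}\leq1$. Hence $|y(2^{-k})|=(1+o(1))|\psi(0)|$ as $k\to\infty$.

On each period in $\mathcal I_k$, the values of $2s_kG$ are uniformly distributed in $[-L_k,L_k]$. With $\kappa_k=(\sinh L_k)/L_k$, the integrals over one period thus satisfy
\[
\int\mathcal H=h_k\kappa_kI_2,\qquad\int\|\mathcal H\|\leq2h_k\kappa_k .
\]
Note that $h_k\kappa_k^2\leq(\e^2/16)^{L_k}\to0$. The transfer matrix for $y$ over part of a period is $I_2+O(h_k\kappa_k)$. Over a full period it is $\e^{-Eh_k\kappa_kJ}+O(h_k^2\kappa_k^2)$, and the main term is a rotation. There are at most $1/h_k$ periods, so $|y|=(1+o(1))|\psi(0)|$ at the beginning of each of them, uniformly. Each period therefore contributes $(1+o(1))h_k\kappa_k|\psi(0)|^2$ to $\int|\psi|^2$. Summing, we get
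\[
\int_{\mathcal I_k}|\psi|^2=(1+o(1))\,2^{-k}\kappa_k|\psi(0)|^2 .
\]
Since $L_k\geq2^k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The probability that $\max_{0\leq j<n_k}\lambda_j\neq s_k$ is at most
\[
(1-p_k)^{n_k}+n_k\sum_{l>k}p_l\leq\e^{-k}+2^{-k}.
\]
By the Borel--Cantelli lemma, almost surely this maximum equals $s_k$ for all large $k$. Fix such an $\omega$, and let $j_k<n_k$ be the first nonnegative index with $\lambda_{j_k}=s_k$. On $[0,j_k]$, we have $|q_\omega|\leq s_{k-1}$.

Let $\psi$ be a nonzero solution at any real energy. By~\eqref{prufer},
\[
|\psi(j_k)|^2\geq\e^{-2n_ks_{k-1}}|\psi(0)|^2=\e^{-L_k/4}|\psi(0)|^2 .
\]
Lemma~\ref{lem:cell} then gives $\|\chi_{j_k}\psi\|^2\geq\e^{L_k/4}|\psi(0)|^2$ for all large $k$. So $\psi\notin L^2$, and $H_\omega$ has no eigenvalue.
\end{proof}

\appendix
\section{Local traces and generalized eigenfunctions}\label{app:A}

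The two lemmas below are deterministic, and $I$ is any compact interval. The point of the first one is that the bound is linear, and not exponential, in the size of the potential.

\begin{lemma}\label{lem:trace}
There is $C_I$, depending only on $I$, such that $\tr(\chi_lP_I\chi_l)\leq C_IK(l,l+1)$ for all $l\in\Z$.
\end{lemma}
\begin{proof}
Let $H'$ be obtained from $H_\omega$ by cutting the line at $l$ and $l+1$, with the boundary condition $\psi^\uparrow=0$ on both sides of each cut. The range of $(H_\omega-\iu)^{-1}-(H'-\iu)^{-1}$ consists of square integrable functions which solve the homogeneous equation on each of the three pieces. This operator thus has rank at most $4$. Its norm is at most $2$, so its Hilbert--Schmidt norm is at most $4$.

By Lemma~\ref{lem:wind}, the part of $H'$ on $(l,l+1)$ has at most $1+K(l,l+1)/\pi$ eigenvalues in each interval of length $1$. Hence $\|\chi_l(H'-\iu)^{-1}\|_{HS}^2\leq CK(l,l+1)$. We conclude because $\tr(\chi_lP_I\chi_l)\leq\sup_{E\in I}(1+E^2)\,\|\chi_l(H_\omega-\iu)^{-1}\|_{HS}^2$ and $K(l,l+1)\geq1$.
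\end{proof}

\begin{lemma}\label{lem:gen}
If $\sum_l\e^{-\epsilon|l|}\tr(\chi_lP_I\chi_l)<\infty$, then for spectrally almost every $E\in I$ there is a nonzero real solution at energy $E$ with $W(\psi)<\infty$.
\end{lemma}
\begin{proof}
We use the Weyl--Titchmarsh--Kodaira expansion~\cite[Sections~8 and~9]{W}. It provides a measure $\varrho$, with values in the real nonnegative $2\times2$ matrices, such that $P_I$ has the kernel
\[
\int_IT_E(x,0)\,\dd\varrho(E)\,T_E(y,0)^t,
\]
and such that $\tr\varrho$ has the same null sets as the spectral resolution of $H_\omega$. Write $\dd\varrho=(w_1w_1^t+w_2w_2^t)\,\dd\tr\varrho$, where $w_1(E),w_2(E)\in\R^2$ are measurable and not both zero, and put $\psi_{j,E}=T_E(\cdot,0)w_j(E)$. Then
\[
\int_I\big(W(\psi_{1,E})+W(\psi_{2,E})\big)\,\dd\tr\varrho(E)=\sum_l\e^{-\epsilon|l|}\tr(\chi_lP_I\chi_l)<\infty,
\]
so the integrand is finite almost everywhere.
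\end{proof}

\begin{thebibliography}{99}
\bibitem{BCZ} J.-M. Barbaroux, H. Cornean, S. Zalczer, \emph{Localization for gapped Dirac Hamiltonians with random perturbations: application to graphene antidot lattices}, Doc. Math. 24 (2019).
\bibitem{BL} P. Bougerol, J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.
\bibitem{BZ} H. Boumaza, S. Zalczer, \emph{Localization for quasi-one-dimensional Dirac operators}, arXiv:2403.15381.
\bibitem{B1} V. Bucaj, D. Damanik, J. Fillman, V. Gerbuz, T. VandenBoom, F. Wang, Z. Zhang, \emph{Localization for the one-dimensional Anderson model via positivity and large deviations for the Lyapunov exponent}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{B2} V. Bucaj, D. Damanik, J. Fillman, V. Gerbuz, T. VandenBoom, F. Wang, Z. Zhang, \emph{Positive Lyapunov exponents and a large deviation theorem for continuum Anderson models, briefly}, J. Funct. Anal. 277 (2019).
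\bibitem{CKM} R. Carmona, A. Klein, F. Martinelli, \emph{Anderson localization for Bernoulli and other singular potentials}, Comm. Math. Phys. 108 (1987).
\bibitem{CG} S. Clark, F. Gesztesy, \emph{Weyl--Titchmarsh $M$-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{DGK} D. Damanik, A. Gorodetski, V. Kleptsyn, \emph{Localization for random Schr\"odinger operators defined by block factors}, arXiv:2504.08153.
\bibitem{DSS} D. Damanik, R. Sims, G. Stolz, \emph{Localization for one-dimensional, continuum, Bernoulli--Anderson models}, Duke Math. J. 114 (2002).
\bibitem{dOP} C. R. de Oliveira, R. A. Prado, \emph{Spectral and localization properties for the one-dimensional Bernoulli discrete Dirac operator}, arXiv:math-ph/0505046.
\bibitem{DK} P. Duarte, S. Klein, \emph{Large deviations for products of random two dimensional matrices}, Comm. Math. Phys. 375 (2020).
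\bibitem{DL} L. Dumaz, C. Labb\'e, \emph{The 1d stochastic Dirac operator}, arXiv:2611.25233.
\bibitem{Fur} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).
\bibitem{FK} H. Furstenberg, Y. Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983).
\bibitem{GZ} L. Ge, X. Zhao, \emph{Exponential dynamical localization in expectation for the one dimensional Anderson model}, J. Spectr. Theory 10 (2020).
\bibitem{GK} A. Gorodetski, V. Kleptsyn, \emph{Parametric Furstenberg theorem on random products of $SL(2,\R)$ matrices}, Adv. Math. 378 (2021).
\bibitem{Hur} O. Hurtado, \emph{Localization for heavy-tailed Anderson models}, arXiv:2505.09079.
\bibitem{JZ} S. Jitomirskaya, X. Zhu, \emph{Large deviations of the Lyapunov exponent and localization for the 1D Anderson model}, Comm. Math. Phys. 370 (2019).
\bibitem{PS} L. Pastur, M. Shamis, \emph{Spectral theory of one-dimensional Schr\"odinger operators with Markov, hidden Markov, and unbounded i.i.d. potentials}, arXiv:2612.35773.
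\bibitem{Pea} D. B. Pearson, \emph{Singular continuous measures in scattering theory}, Comm. Math. Phys. 60 (1978).
\bibitem{Ran} N. Rangamani, \emph{Exponential dynamical localization for random word models}, arXiv:1910.10214.
\bibitem{SVW} C. Shubin, R. Vakilian, T. Wolff, \emph{Some harmonic analysis questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal. 8 (1998).
\bibitem{W} J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Math. 1258, Springer, 1987.
\bibitem{Z} S. Zalczer, \emph{Localization for one-dimensional Anderson--Dirac models}, arXiv:2109.14246.
\end{thebibliography}
\end{document}
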